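\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\DeclareMathOperator{\Poly}{Poly}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial partitioning for varieties in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite set of $k$-dimensional varieties in $\RR^n$. For every $D\ge1$ we construct a non-zero polynomial $P$ of degree at most $D$ such that no component of $\RR^n\setminus Z(P)$ meets more than $(Cn^2\log(2n)/D)^{n-k}\sum_{\gamma\in\Gamma}\deg\gamma$ of the varieties. Here $C$ is an absolute constant. For hyperplanes, this lowers the constant in Guth's partitioning theorem from roughly $n^n$ to $O(n^2\log n)$. The bound holds even for cells defined by sign conditions, and for such cells we show that the factor $n^2$ cannot be improved when $n-k\ge\log n$.
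\end{abstract}

\maketitle

The partitioning theorem of Guth and Katz \cite{GK} divides a finite set of points among the regions cut out by a polynomial. Guth extended it from points to varieties.

\begin{theorem}\label{guth} (Theorem 0.3 in \cite{G}) Let $\Gamma$ be a finite set of $k$-dimensional varieties in $\RR^n$, each cut out by at most $m$ equations of degree at most $d$, and let $D\ge1$. Then for some non-zero $P$ of degree at most $D$, no component of $\RR^n\setminus Z(P)$ meets more than $C(d,m,n)D^{k-n}|\Gamma|$ members of $\Gamma$.
\end{theorem}

The power of $D$ is the right one. This paper is about the other parameters: we look for a bound in which the dimension and the degrees are also allowed to grow.

The proofs in \cite{GK} and \cite{G} give a little more than is stated. They produce a \emph{tuple} $\vec P=(P_1,\dots,P_s)$ of non-zero polynomials, of \emph{degree} $\sum_j\deg P_j\le D$, and they control its \emph{cells}
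$$\{x\in\RR^n:\sigma_jP_j(x)>0\text{ for all }j\},\qquad \sigma\in\{\pm1\}^s.$$
Each component of $\RR^n\setminus Z(P_1\cdots P_s)$ lies in a cell, so an upper bound for cells is also an upper bound for components.

The constant that comes from Guth's method is worked out in \cite[Section 2]{BDZ}. It is $2^{n+1}n!/(2^{1/n}-1)^n$ times a constant $C'$ such that one variety meets at most $C'D^k$ cells. A $k$-plane can meet $\binom Dk$ cells, so at best this gives $n^{2n-k}e^{O(n)}$. For example, to guarantee that each cell misses half of a given set of hyperplanes, it asks for degree about $n^n$. We show that degree $O(n^2\log n)$ is enough.

Throughout, $C$ and $c$ are positive absolute constants, which may change from line to line. A $k$-dimensional variety is the set of real points of a complex algebraic set of dimension $k$. Its degree is the sum of the degrees of the irreducible components of that set.

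\begin{theorem}\label{main} Let $0\le k<n$, let $\Gamma$ be a finite family of $k$-dimensional varieties in $\RR^n$, and let $D\ge1$. Then there is a tuple of degree at most $D$, each of whose cells meets at most
$$\left(\frac{Cn^2\log(2n)}{D}\right)^{n-k}\sum_{\gamma\in\Gamma}\deg\gamma$$
members of $\Gamma$.
\end{theorem}

If a $k$-dimensional complex algebraic set is cut out by equations of degree at most $d$, then $n-k$ generic combinations of the equations define a $k$-dimensional set of degree at most $d^{n-k}$ that contains it. So in Theorem \ref{guth} we may replace $C(d,m,n)$ by $(Cdn^2\log(2n))^{n-k}$.

Counting parameters suggests that $n$ should appear in place of $n^2$. For cells, this guess is wrong.

\begin{theorem}\label{lower} Let $0\le k<n$ and $D\ge n^2$. There is a non-empty finite set $\Gamma$ of $k$-planes in $\RR^n$ such that every tuple of degree at most $D$ has a cell meeting at least
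$$\frac{n-k}{6n}\left(\frac{n^2}{54D}\right)^{n-k}|\Gamma|$$
of them.
\end{theorem}

Thus whenever $n-k\ge\log n$, the least quantity that can replace $Cn^2\log(2n)$ in Theorem \ref{main} is at least $cn^2$. Some gaps remain. We do not know whether the logarithm can be removed. For points the argument of \cite{GK} avoids it, and Theorem \ref{lower} shows that their bound for cells is optimal up to the value of $C$. For hypersurfaces we show only that the truth lies between $cn^{3/2}$ and $Cn^2\log(2n)$; this holds for both cells and components (Proposition \ref{hyper}). We do not know whether Theorem \ref{lower} holds for components.

Theorem \ref{main} is a special case of a statement about arbitrary sets. Let $\Poly_E(\RR^n)$ be the space of polynomials of degree at most $E$. For $Y\subset\RR^n$, the Hilbert function $H_Y(E)$ is the dimension of the space of their restrictions to $Y$.

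\begin{theorem}\label{hilb} Let $V\subset\RR^n$ be non-empty, let $\Gamma$ be a finite family of subsets of $V$ with weights $\nu_\gamma\ge0$, and let $E\ge0$ be an integer. There is a tuple of degree at most $CEn\log(2n)$, none of whose members vanishes identically on $V$, such that every cell $O$ obeys
$$\sum_{\gamma\cap O\ne\emptyset}\nu_\gamma\le 2\sum_{\gamma\in\Gamma}\nu_\gamma\frac{H_\gamma(E)}{H_V(E)}.$$
\end{theorem}

Earlier extensions of the partitioning theorems treat $n$ as fixed. Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c and Ziegler \cite{BDZ} partition several families at once. Their theorem follows from Theorem \ref{hilb} by weighting the families so that they contribute equally to the right-hand side. Walsh \cite{W}, proving a conjecture of Basu and Sombra \cite{BS}, partitions points on a variety with sharp dependence on its degree. He also bounds the number of components that a variety meets, linearly in its degree. If $V$ is Zariski dense in an irreducible variety of dimension $l$ and degree $\Delta$, then $H_V(E)\gtrsim_n\Delta E^l$ for large $E$ (see \cite[Theorem 2.6]{W} for the range). In that range Theorem \ref{hilb} gives the bound $O_n(E^{k-l}\Delta^{-1}\sum\deg\gamma)$, which for $k=0$ is Walsh's. An algorithmic form of Theorem \ref{guth} is given in \cite{AAEZ}.

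Here is the idea of the proof. Guth's argument divides the number of cells met by one variety by the total number of cells. Any exponential loss in either count survives in the quotient, even for hypersurfaces. We replace the two counts by dimensions of vector spaces. Map $\RR^n$ to $\Poly_E(\RR^n)^*$ by evaluation. A hyperplane then spans a subspace of relative dimension exactly $n/(n+E)$. After a linear map, these subspaces are evenly spread, so no vector makes a small angle with many of them. It remains to cut $\RR^n$ into cells on which the direction of the resulting polynomial map is nearly constant. This is where most of the work lies.

The even spreading is radial isotropic position, due to Tyler \cite{T}, Barthe \cite{B} and Forster \cite{F}; see \cite{BCCT} for subspaces. Kane, Lovett and Moran \cite{KLM} used it to locate points among hyperplanes in high dimensions. Applying it to spaces of polynomials is in the spirit of balanced embeddings \cite{D}.

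Section \ref{tools} presents our two tools, and Section \ref{partition} deduces Theorems \ref{hilb} and \ref{main} from them. Section \ref{outline} outlines the construction of the cells and reduces it to a statement about finite sets, which is proved in Section \ref{step}. The lower bounds are in Section \ref{examples}.

\section{Small cells and isotropic position}\label{tools}

Write $\hat z=z/|z|$, and let $\Pi_F$ be the orthogonal projection onto a subspace $F$. Given a map $\phi:\RR^n\to\RR^r$, we call $x$ and $y$ \emph{$\phi$-close} if
$$\ip{\phi(x)}{\phi(y)}^2\ge\tfrac12|\phi(x)|^2|\phi(y)|^2,$$
and \emph{$\phi$-far} otherwise. Being $\phi$-far is an open condition.

\begin{theorem}\label{small} For every polynomial map $\phi:\RR^n\to\RR^r$ of degree at most $E$, there is a tuple of degree at most $CEn\log(2n)$ such that any two points in the same cell are $\phi$-close.
\end{theorem}

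The bound does not depend on $r$. It is sharp for $E\ge14n$, including the logarithm (Proposition \ref{sharp}).

The second tool is known, but we include a proof since we need some uniformity. Let $U_1,\dots,U_m$ be subspaces of $\RR^r$ with weights $\nu_i\ge0$. Their \emph{slope} is $\lambda=\frac1r\sum\nu_i\dim U_i$. We call $\nu$ \emph{stable} if $\sum\nu_i\dim(U_i\cap F)<\lambda\dim F$ for every subspace $F\ne0,\RR^r$.

\begin{lemma}\label{iso} If $\nu$ is stable, there is a positive definite matrix $A$ of determinant $1$ with $\sum\nu_i\Pi_{AU_i}=\lambda I$. If $\nu$ ranges over a compact set of stable weights, then $A$ can be chosen from a compact set of such matrices.
\end{lemma}

\begin{proof} Let $\omega_i$ be the wedge product of an orthonormal basis of $U_i$, and put $\Phi_\nu(A)=\sum\nu_i\log|A\omega_i|$. Consider a sequence of weights converging to a stable weight, and a sequence of positive definite matrices $A$ of determinant $1$ with $\|A\|\to\infty$. Their eigenvalues $e^{t_1}\ge\dots\ge e^{t_r}$ obey $\sum t_j=0$ and $t_1-t_r\to\infty$. Pass to a subsequence along which orthonormal eigenbases converge to $e_1,\dots,e_r$, and let $F_j$ be the span of $e_{j+1},\dots,e_r$.

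Let $S_i$ be the set of pivot columns of $U_i$ in the limiting basis. The $S_i$-coordinate of $\omega_i$ is non-zero, so $\log|A\omega_i|\ge\sum_{j\in S_i}t_j-O(1)$ along the sequence. Also $|S_i\cap\{1,\dots,j\}|=\dim U_i-\dim(U_i\cap F_j)$. Summation by parts gives
$$\Phi_\nu(A)\ge\sum_{j<r}(t_j-t_{j+1})\Big(\lambda\dim F_j-\sum_i\nu_i\dim(U_i\cap F_j)\Big)-O(1),$$
which tends to infinity by stability.

Since $\Phi_\nu(I)=0$, it follows that $\Phi_\nu$ has a minimizer $A$, and that the minimizers stay in a compact set. By polar decomposition, $A$ minimizes $\Phi_\nu$ among all matrices of determinant $1$. Differentiating along $e^{tS}A$ gives $\sum\nu_i\operatorname{tr}(S\Pi_{AU_i})=0$ for every symmetric $S$ of trace zero. So $\sum\nu_i\Pi_{AU_i}$ is scalar, and its trace is $\lambda r$.
\end{proof}

Without stability we pass to a quotient, as in the Harder--Narasimhan filtration.

\begin{lemma}\label{quot} For any weights, with slope $\lambda$, there is a non-zero linear map $A$ from $\RR^r$ to a Euclidean space such that $\sum\nu_i|\Pi_{AU_i}v|^2\le\lambda$ for all unit vectors $v$.
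\end{lemma}

\begin{proof} Among the non-zero quotients of $\RR^r$ in which the images $U_i'$ of the $U_i$ have slope at most $\lambda$, choose one, $U'$, of least dimension. Let $\lambda'$ be its slope. If $F\ne0,U'$, then $U'/F$ has slope greater than $\lambda'$. This says that $\sum\nu_i\dim(U_i'\cap F)<\lambda'\dim F$. So Lemma \ref{iso} applies in $U'$.
\end{proof}

\section{Proof of the partitioning theorems}\label{partition}

\begin{proof}[Proof of Theorem \ref{hilb}] Let $z(x)$ be the vector of monomials of degree at most $E$. Let $U$ be the span of $z(V)$ and $U_\gamma$ the span of $z(\gamma)$. Their dimensions are $H_V(E)$ and $H_\gamma(E)$. Take $A$ from Lemma \ref{quot}, extend it linearly from $U$ to the whole space, and put $\phi(x)=Az(x)$. Some coordinate $Q_0$ of $\phi$ does not vanish identically on $V$. Let $(P_1,\dots,P_s)$ be the tuple that Theorem \ref{small} gives for $\phi$.

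Some $P_j$ may vanish on $V$, so we replace them by derivatives. Choose a vector $u$ at which the top-degree parts of all the $P_j$ are non-zero. Let $Q_j$ be the first of $P_j,\partial_uP_j,\partial_u^2P_j,\dots$ that does not vanish identically on $V$. If $x\in V$ and $Q_j(x)\ne0$, then $P_j(x+tu)$ has the sign of $Q_j(x)$ for small $t>0$. So if $x,y\in V$ lie in one cell $O$ of $(Q_0,\dots,Q_s)$, then $x+tu$ and $y+tu$ are $\phi$-close for small $t>0$. Hence so are $x$ and $y$. Moreover $\phi$ has no zero in $O$.

We may assume that $O$ contains a point $x\in V$. If $y\in\gamma\cap O$, then $\hat\phi(y)\in AU_\gamma$, so $|\Pi_{AU_\gamma}\hat\phi(x)|^2\ge1/2$. Therefore
\[\sum_{\gamma\cap O\neq\emptyset}\nu_\gamma\le2\sum_\gamma\nu_\gamma|\Pi_{AU_\gamma}\hat\phi(x)|^2\le2\sum_\gamma\nu_\gamma\frac{H_\gamma(E)}{H_V(E)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Chardin \cite{C} proved that the Hilbert function of an irreducible complex variety of dimension $j$ and degree $\Delta$ is at most $\Delta\binom{E+j}{j}$. Summing over components, $H_\gamma(E)\le\binom{E+k}{k}\deg\gamma$. Apply Theorem \ref{hilb} with $V=\RR^n$, unit weights, and $E=\lfloor D/(Cn\log(2n))\rfloor$, where $C$ is the constant of that theorem. The result follows from
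\[\binom{E+k}{k}\Big/\binom{E+n}{n}=\prod_{i=k+1}^n\frac{i}{E+i}\le\Big(\frac{n}{E+1}\Big)^{n-k}\le\Big(\frac{Cn^2\log(2n)}{D}\Big)^{n-k}.\qedhere\]
\end{proof}

\section{Outline of the construction of small cells}\label{outline}

For a Gaussian vector $\xi$, the polynomial $\ip{\xi}{\phi(x)}$ separates a given $\phi$-far pair with constant probability. But there may be about $E^n$ mutually far points, and to separate all of them takes about $n\log E$ polynomials. The factor $\log E$ would spoil the power of $D$ in Theorem \ref{main}.

So we use induction on the degree. We find a map $\chi$ of half the degree, and by induction we separate the $\chi$-far pairs. The remaining pairs are local with respect to $\chi$. We separate them using random polynomials that behave almost independently in different places, so that the Lov\'asz local lemma applies.

Let $E\ge1$, $E'=\lfloor E/2\rfloor$ and $M=\binom{E'+n}{n}$. From now on $z(x)\in\RR^M$ is the vector of monomials of degree at most $E'$. Put $\Lambda=21^n$. A finite set $X\subset\{\phi\ne0\}$ is \emph{admissible} if $|X|\ge\Lambda M$ and any $M$ of the vectors $z(x)$, $x\in X$, are linearly independent.

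\begin{prop}\label{onestep} There is an integer $L\le Cn\log(2n)$, depending only on $n$, with the following property. Let $\phi$ have degree at most $E$ and let $X$ be admissible. Then there are a polynomial map $\chi$ of degree at most $E'$ and non-zero $P_1,\dots,P_L\in\Poly_{9E}(\RR^n)$ such that, whenever $x,y\in X$ are $\phi$-far and $\chi$-close, $P_j(x)P_j(y)<0$ for some $j$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{small}, given Proposition \ref{onestep}] We show by induction on $E$ that the tuple can be taken to consist of $L$ polynomials of degree at most $9\lfloor E/2^i\rfloor$ for each $i\ge0$ with $2^i\le E$. Its degree is then at most $18LE$. If $E=0$, the empty tuple works. Let $E\ge1$. We may assume that $\phi\not\equiv0$.

Choose a dense sequence $x_1,x_2,\dots$ in $\{\phi\ne0\}$ whose long initial segments are admissible. This is possible because each new point has only to avoid finitely many hypersurfaces. For large $m$, apply Proposition \ref{onestep} to $X=\{x_1,\dots,x_m\}$, and add the tuple given by the inductive hypothesis for $\chi$. No cell of the resulting tuple $\vec P^{(m)}$ contains a $\phi$-far pair from $X$.

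Normalize each polynomial to have a unit coefficient vector, and pass to a subsequence with $\vec P^{(m)}\to\vec P$. Suppose a cell of $\vec P$ contains a $\phi$-far pair. By openness it contains a $\phi$-far pair $x_i,x_j$. These two points then share a cell of $\vec P^{(m)}$ for large $m$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{onestep}}\label{step}

\subsection{Choosing the map $\chi$}

Let $\Omega$ be the set of $\nu\in[0,1]^X$ with $\sum\nu_x=\Lambda M$. It is non-empty, compact and convex. A proper subspace $F\subset\RR^M$ contains at most $\dim F$ of the $z(x)$. So every $\nu\in\Omega$ is a stable weight on the lines $\RR z(x)$, with slope $\Lambda$. Take $A$ from Lemma \ref{iso}, and put $\chi=Az$ and $v_x=\hat\chi(x)$. Then
\begin{equation}\label{frame}
\sum_{y\in X}\nu_y\ip{v}{v_y}^2=\Lambda|v|^2\qquad\text{for all }v\in\RR^M.
\end{equation}

The matrix $A$ is unique. Indeed, let $A'$ be another solution. Write $A'A^{-1}$ as a scalar times an orthogonal matrix times a positive definite matrix $T$ of norm $1$, and let $F=\ker(T-I)$. Since both solutions obey \eqref{frame},
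$$\sum\nu_x|\Pi_Fv_x|^2=\Lambda\dim F=\sum\nu_x|\Pi_Fv_x|^2/|Tv_x|^2.$$
So each $v_x$ with $\nu_x>0$ lies in $F$ or in $F^\perp$. There are more than $M$ such $x$, so admissibility forces $F=\RR^M$, and then $A'=A$. Uniqueness and the compactness in Lemma \ref{iso} show that $A$ depends continuously on $\nu$.

For $x\in X$, put
$$u_x=\hat\phi(x),\qquad w(x)=\big(\sqrt{\nu_a}\,\ip{v_a}{v_x}^{12}\big)_{a\in X}\in\RR^X,\qquad \Psi_x=u_x^{\otimes2}\otimes v_x^{\otimes2}\otimes\hat w(x).$$
The coordinates of $w$ will serve as bump functions. By \eqref{frame}, $w(x)\ne0$, so $\Psi_x$ is a unit vector that depends continuously on $\nu$. It equals $\hat\psi(x)$ for the polynomial map
$$\psi=\phi^{\otimes2}\otimes\chi^{\otimes2}\otimes\big(\sqrt{\nu_a}\,\ip{v_a}{\chi}^{12}\big)_{a\in X},$$
whose degree is at most $2E+14E'\le9E$. Since $w$ has non-negative entries,
\begin{equation}\label{dom}
0\le\ip{\Psi_x}{\Psi_y}\le\ip{u_x}{u_y}^2\ip{v_x}{v_y}^2.
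\end{equation}

We want $\nu$ to have some mass near every point, with distance measured by $\Psi$. Since $\Psi$ itself depends on $\nu$, we use a fixed point theorem.

\begin{lemma}\label{fixed} There is $\nu\in\Omega$ such that for all $x\in X$, all $v\in\RR^M$ and all integers $p\ge1$,
\begin{equation}\label{mean}
\ip{v}{v_x}^2\le2p^{n+2}\sum_{y\in X}\nu_y\ip{v}{v_y}^2\ip{\Psi_x}{\Psi_y}^{2p}.
\end{equation}
\end{lemma}

\begin{proof} We use a theorem of Kiefer and Wolfowitz \cite{KW}; see \cite{BBLW} for its use with weighted polynomials. If $\mathcal F$ is an $h$-dimensional space of functions on $X$, there is $\mu\in[0,1]^X$ of total mass $h$ such that $f(x)^2\le\sum_y\mu_yf(y)^2$ for all $f\in\mathcal F$ and $x\in X$.

To see this, let $b(x)\in\RR^h$ list the values of a basis at $x$. Maximize the determinant of $G=\sum\mu_yb(y)b(y)^T$ over $\mu\ge0$ of mass $h$. The partial derivatives $\ell(x)=b(x)^TG^{-1}b(x)$ of $\log\det G$ take their largest value at every point of the support of $\mu$. Since $\sum\mu_x\ell(x)=h$, this value is $1$. The inequality now follows from Cauchy--Schwarz. Also $G\ge\mu_xb(x)b(x)^T$ gives $\mu_x\ell(x)\le1$, so $\mu_x\le1$.

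Given $\nu\in\Omega$, let $S(\nu)$ be the set of $\nu'\in\Omega$ for which all the inequalities \eqref{mean} hold with $\nu'_y$ in place of $\nu_y$, the vectors $v_y$ and $\Psi_y$ still being built from $\nu$. The sets $S(\nu)$ are convex, and $S$ has a closed graph. By Kakutani's theorem, some $\nu$ lies in $S(\nu)$ provided that all these sets are non-empty.

Let $\mathcal F_p$ be the space of functions $Q/(|\chi||\psi|^p)$ on $X$ with $Q\in\Poly_{10pE}(\RR^n)$. It contains the function $y\mapsto\ip{v}{v_y}\ip{\Psi_x}{\Psi_y}^p$, and
$$\dim\mathcal F_p\le M\prod_{i=1}^n\frac{10pE+i}{E'+i}\le(21p)^nM=p^n\Lambda M.$$
Let $\mu^{(p)}$ be the weight found above for $\mathcal F_p$. Then $\frac12\sum_{p\ge1}p^{-n-2}\mu^{(p)}$ obeys the required inequalities. Its entries are at most $1$ and its mass is at most $\Lambda M$. Increasing some entries gives an element of $S(\nu)$.
\end{proof}

We fix this $\nu$, and with it $\chi$ and $\Psi$.

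\subsection{Dividing $X$ into blocks}

We measure distances in $X$ by $|\Psi_x-\Psi_y|$, and write $B(x,r)$ for closed balls in $X$. Let $\xi$ be a standard Gaussian vector in the space containing the $\Psi_x$.

\begin{lemma}\label{balls} Let $x\in X$ and $0<r,\delta\le1$.
\begin{enumerate}
\item $(r/2n)^{Cn}\le\nu(B(x,r))\le2\Lambda$, and $|w(x)|\ge(2n)^{-Cn}$.
\item A subset of $B(x,1/2)$ whose mutual distances exceed $r$ has at most $(2n/r)^{Cn}$ points.
\item Let $B\subset B(x,1/2)$, let $\Pi$ be an orthogonal projection, and let $h$ be a vector with $|\Pi\Psi_y-h|\le\delta$ for all $y\in B$. Then
$$\EE\max_{y\in B}|\ip{\xi}{\Pi\Psi_y-h}|\le C\delta\sqrt{n\log(2n/\delta)}.$$
\end{enumerate}
\end{lemma}

\begin{proof} On $B(x,1)$ we have $\ip{v_x}{v_y}^2\ge\ip{\Psi_x}{\Psi_y}\ge1/2$. This gives $\nu(B(x,1))\le2\Lambda$ by \eqref{frame}, and also $|w(x)|^2\ge2^{-12}\nu(B(x,1))$. Outside $B(x,r)$ we have $\ip{\Psi_x}{\Psi_y}^{2p}\le e^{-pr^2}$. So \eqref{mean} with $v=v_x$, together with \eqref{frame}, gives
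$$1\le2p^{n+2}\big(\nu(B(x,r))+\Lambda e^{-pr^2}\big).$$
For $p=\lceil64n^2r^{-4}\rceil$ we have $\log(4p^{n+2}\Lambda)\le8n\sqrt p\le pr^2$. Hence $\nu(B(x,r))\ge\frac14p^{-n-2}$, which proves (1).

For (2), the balls of radius $r/2$ about the points are disjoint and lie in $B(x,1)$. Compare their masses using (1).

Dudley's inequality \cite[Chapter 8]{V} says that if a finite set $T$ lies in the ball of radius $\delta$ about the origin, and is covered by $N(r)$ balls of radius $r$ for each $r$, then $\EE\max_{t\in T}|\ip\xi t|\le C\int_0^\delta\sqrt{\log(2N(r))}\,dr$. Together with (2), this gives (3).
\end{proof}

Let $\beta>0$ be the minimum of $\Pr(G_1>2,\ G_2<-2)$ over jointly Gaussian standard variables $G_1,G_2$ with correlation in $[0,1/2]$. Put $\rho=c/n\le1/8$. Take a maximal subset of $X$ with mutual distances greater than $\rho$, and call its points centers. Assign each point of $X$ to a nearest center. This divides $X$ into \emph{blocks}, each within distance $\rho$ of its center. By Lemma \ref{balls}(3), we can fix the absolute constant $c$ so small that for every block $B$, every $x\in B$ and every orthogonal projection $\Pi$,
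\begin{equation}\label{osc}
\EE\max_{y\in B}|\ip{\xi}{\Pi(\Psi_y-\Psi_x)}|\le\beta/20.
\end{equation}

For two blocks, let $t(B,B')$ be the maximum of $|\ip{v_x}{v_y}|$ over $x\in B$ and $y\in B'$. The point of the next lemma is that the exponent of $\tau$ does not depend on $n$.

\begin{lemma}\label{sparse} For each block $B$ and $0<\tau\le1$, at most $(2n)^{Cn}\tau^{-3}$ blocks $B'$ have $t(B,B')\ge\tau$.
\end{lemma}

\begin{proof} Let $B^*$ be the ball of radius $1/2$ about the center of $B$, and put
$$\Sigma(B')=\sum_{a\in B^*}\sum_{b\in(B')^*}\nu_a\nu_b\ip{v_a}{v_b}^2.$$
By Lemma \ref{balls}(2), each point lies in at most $(2n)^{Cn}$ of the balls $(B')^*$. By \eqref{frame} and Lemma \ref{balls}(1), it follows that $\sum_{B'}\Sigma(B')\le(2n)^{Cn}$.

Suppose $|\ip{v_x}{v_y}|\ge\tau$ with $x\in B$ and $y\in B'$. Applying \eqref{mean} at $x$ and then at $y$,
$$\tau^2\le4p^{2n+4}\sum_{a,b\in X}\nu_a\nu_b\ip{v_a}{v_b}^2\ip{\Psi_x}{\Psi_a}^{2p}\ip{\Psi_y}{\Psi_b}^{2p}.$$
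If $a\notin B^*$ then $\ip{\Psi_x}{\Psi_a}\le1-1/32$, and similarly for $b$. So by \eqref{dom}, each term with $(a,b)\notin B^*\times(B')^*$ is at most $e^{-p/32}\nu_a\nu_b\ip{v_x}{v_a}^2\ip{v_y}{v_b}^2$. By \eqref{frame},
$$\tau^2\le4p^{2n+4}\big(\Sigma(B')+\Lambda^2e^{-p/32}\big).$$
Take $p=\lceil C_1(n\log(2n)+\log(1/\tau))\rceil$ with $C_1$ a large absolute constant. We use the inequality $p^m\le(m/\theta)^me^{\theta p}$ with $m=2n+4$. With $\theta=1/64$ it gives $4p^{2n+4}\Lambda^2e^{-p/32}\le\tau^2/2$. With $\theta=1/C_1$ it gives $p^{2n+4}\le(2n)^{Cn}/\tau$. Hence $\Sigma(B')\ge(2n)^{-Cn}\tau^3$, and the lemma follows.
\end{proof}

\subsection{The random polynomials}

The division of $X$ into blocks splits $\RR^X$, and hence the space containing the $\Psi_x$, into orthogonal summands. Let $\Pi_B$ be the projections onto them. The vectors $\xi_B=\Pi_B\xi$ are independent. Put
$$f_B(x)=\ip{\xi_B}{\Psi_x},\qquad f(x)=\sum_Bf_B(x)=\ip{\xi}{\Psi_x}.$$
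On $X$, the function $f$ has the same sign as the polynomial $\ip\xi\psi$.

For $x\in B$, Lemma \ref{balls}(1) gives
$$|\Pi_{B'}\Psi_x|\le\nu(B')^{1/2}\,t(B,B')^{12}/|w(x)|\le(2n)^{Cn}t(B,B')^{12}.$$
We can therefore fix $K=(2n)^{Cn}$ so that, for all blocks and all $0<\eta\le1$ and $q\ge4$,
\begin{gather}
\EE\max_{x\in B}|f_{B'}(x)|\le Kt(B,B')^{11},\label{tail}\\
\#\{B':t(B,B')\ge\eta\}\le K\eta^{-3},\qquad\sum_{B':\,t(B,B')<\eta}t(B,B')^q\le K\eta^{q-3}.\label{sum}
\end{gather}
For \eqref{tail}, apply Lemma \ref{balls}(3) with $h=0$ and $\delta=\min(1,(2n)^{Cn}t(B,B')^{12})$; one power of $t(B,B')$ absorbs the logarithm. (If $t(B,B')=0$, then $f_{B'}$ vanishes on $B$.) For \eqref{sum}, sum Lemma \ref{sparse} over dyadic ranges.

Put $\eta=\beta/(100K^3)$, and call $B$ and $B'$ \emph{neighbors} if $t(B,B')\ge\eta$. Each block has at most $\Delta=K\eta^{-3}\le(2n)^{Cn}$ neighbors. Say that $\xi_{B'}$ is \emph{tame} if $|f_{B'}|\le t(B,B')^4$ on every block $B$ that is not a neighbor of $B'$. By Markov's inequality, \eqref{tail} and \eqref{sum},
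\begin{equation}\label{tame}
\Pr(\xi_{B'}\text{ is not tame})\le K^2\eta^4.
\end{equation}

Call a pair of blocks $(B_1,B_2)$ \emph{critical} if there are $x_1\in B_1$ and $x_2\in B_2$ that are $\phi$-far and $\chi$-close. Such blocks are neighbors. For a critical pair, let $\mathcal N$ be the set of neighbors of $B_1$ or $B_2$, and let $g=\sum_{B\in\mathcal N}f_B$. We say that the pair is \emph{split} if $g>1$ on $B_1$ and $g<-1$ on $B_2$. This event depends only on the $\xi_B$ with $B\in\mathcal N$.

By \eqref{dom}, the standard Gaussians $f(x_1)$ and $f(x_2)$ have correlation in $[0,1/2]$. So $f(x_1)>2$ and $f(x_2)<-2$ with probability at least $\beta$. Next, \eqref{tail}, \eqref{sum} and \eqref{osc} give, for $i=1,2$,
$$\EE|f(x_i)-g(x_i)|\le K^2\eta^8\le\beta/20,\qquad \EE\max_{y\in B_i}|g(y)-g(x_i)|\le\beta/20.$$
Each of these four random quantities exceeds $1/2$ with probability at most $\beta/10$. So the pair is split with probability at least $3\beta/5$. By \eqref{tame}, the probability that some $\xi_B$ with $B\in\mathcal N$ is not tame is at most $2\Delta K^2\eta^4=\beta/50$.

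Now condition every $\xi_B$ on being tame. The $\xi_B$ remain independent, and each critical pair is split with probability at least $\beta/2$. By \eqref{sum}, we now always have $|f-g|\le K\eta<1$ on $B_1\cup B_2$. So if the pair is split, then $f>0$ on $B_1$ and $f<0$ on $B_2$.

Take $L$ independent copies of this conditioned vector $\xi$. For each critical pair, consider the bad event that none of the copies splits it. It has probability at most $e^{-\beta L/2}$, and it depends on the variables of at most $2\Delta$ blocks. The variables of one block affect at most $2\Delta^2$ bad events. So each bad event shares variables with at most $4\Delta^3$ bad events, including itself. The Lov\'asz local lemma \cite[Chapter 5]{AS} says that all of them can be avoided if $e\cdot e^{-\beta L/2}\cdot4\Delta^3\le1$. This holds for $L=\lceil Cn\log(2n)\rceil$.

Let $P_1,\dots,P_L$ be the resulting polynomials $\ip\xi\psi$, replacing any that is zero by $1$. This proves Proposition \ref{onestep}, and with it Theorems \ref{small}, \ref{hilb} and \ref{main}. \qed

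\section{Lower bounds}\label{examples}

In the first two examples, many members of the tuple are forced to vanish at each of many places, while a polynomial of low degree can vanish at only a few of these places.

Both examples have a small parameter $\rho$. Suppose that we have tuples of degree at most $D$ for a sequence $\rho\to0$. Discard their constant members, normalize the others, and pass to a subsequence. Then the tuples converge to a tuple $(P_1,\dots,P_s)$ of degree at most $D$, which we call the \emph{limit tuple}. If only $b$ of the $P_j$ vanish at a point, then for small $\rho$ a fixed neighborhood of this point meets at most $2^b$ cells.

\subsection{Proof of Theorem \ref{lower}}

Put $q=n-k$. For $m\ge q$, let $\kappa_m(E)$ be the largest integer such that any $\kappa_m(E)$ planes of codimension $q$ in $\RR^m$ lie in the zero set of a non-zero polynomial of degree at most $E$. Lying in such a zero set is a Zariski closed condition, so it fails for almost every choice of $\kappa_m(E)+1$ planes. Taking products shows that $\kappa_m(jE)\ge j\kappa_m(E)$. The next estimate is a relative of Green's hyperplane restriction theorem \cite{Gr}.

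\begin{lemma}\label{kappa} $\kappa_m(E)\le\frac mq\binom{E+m}{m}^{q/m}\le\frac mq(3+3E/m)^q$.
\end{lemma}

\begin{proof} Put $\theta=q/m$, and let $W$ be a space of polynomials of dimension $h\ge1$. The exponents of its lexicographic leading monomials form a set of $h$ points in $\ZZ^m$. By the Loomis--Whitney inequality, the projection of this set to some $m-q$ coordinates has at least $h^{1-\theta}$ points.

Elements of $W$ whose leading exponents have distinct projections are linearly independent over the polynomials in the other $q$ variables. So they remain independent when those variables are set equal to generic constants. This gives a plane of codimension $q$ such that the elements of $W$ vanishing on it form a space of dimension $h'\le h-h^{1-\theta}$. By concavity, $(h')^\theta\le h^\theta-\theta$. Start from $W=\Poly_E(\RR^m)$ and repeat until the space is zero.
\end{proof}

Put $E_0=2D/n$ and $R=\frac nq(27D/n^2)^q$. Suppose that $\max(q,n/2)\le m\le n$ and $1\le E\le E_0$. With $j=\lceil E_0/E\rceil$ we have $jE\le2E_0$. Since $D\ge n^2$, the lemma gives
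\begin{equation}\label{lin}
\kappa_m(E)\le\kappa_m(jE)/j\le RE/E_0.
\end{equation}

Let $t=\lceil n/2q\rceil$, so that $(t-1)q<n/2\le tq\le n$. Let $N=\lceil2tR\rceil\le3tR$. Choose affine maps $\ell_1,\dots,\ell_N:\RR^n\to\RR^q$ with independent Gaussian coefficients. For a set $J$ of indices, let $Z_J$ be the common zero set of the $\ell_i$ with $i\in J$. Almost surely the following hold, and we fix such a choice.
\begin{itemize}
\item The planes $\ell_i^{-1}(0)$ are distinct, and any $t$ of the maps together map $\RR^n$ onto $\RR^{tq}$.
\item If $|J|<t$, a polynomial of degree at most $E$ that does not vanish identically on $Z_J$ vanishes identically on $Z_{J\cup\{i\}}$ for at most $\kappa_{n-|J|q}(E)$ indices $i\notin J$.
\end{itemize}
Choose a random set $J$ of $t$ indices, one at a time. By \eqref{lin}, a non-zero polynomial of degree $E\le E_0$ vanishes identically on $Z_J$ with probability at most $t(RE/E_0)/(N/2)\le E/E_0$. The same bound is trivial for $E>E_0$.

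Let $S=\{1,\dots,\lceil2D\rceil\}^q$, and let $\Gamma_\rho$ consist of the $k$-planes $\ell_i^{-1}(\rho a)$ with $1\le i\le N$ and $a\in S$. For small $\rho>0$ these are $N|S|$ distinct planes. Suppose that none of these sets $\Gamma_\rho$ has the property in Theorem \ref{lower}. Take tuples $\vec P_\rho$ that show this, and form a limit tuple. The expected number of its members that vanish identically on $Z_J$ is at most $D/E_0=n/2$. So there are a set $J$ and a point $x\in Z_J$ at which at most $n/2\le tq$ of them vanish.

Let $T:\RR^{tq}\to\RR^n$ be a right inverse of the linear part of $(\ell_i)_{i\in J}$. Choose $x_\rho\in Z_J$ tending to $x$ so that the product of the members of $\vec P_\rho$ does not vanish identically on $x_\rho+T\RR^{tq}$. By the Schwartz--Zippel lemma, this product is non-zero at half or more of the points $x_\rho+\rho Ta$ with $a=(a_i)\in S^J$. For small $\rho$ these points lie in at most $2^{tq}$ cells. So one cell contains at least $2^{-tq-1}|S|^t$ of them.

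Let $S_i\subset S$ be the set of values taken by $a_i$ at the points in this cell. The cell meets $\ell_i^{-1}(\rho a_i)$ for each $a_i\in S_i$, and $\prod_{i\in J}|S_i|\ge2^{-tq-1}|S|^t$. By the inequality of the means, the number of planes that it meets is at least
$$\sum_{i\in J}|S_i|\ge2^{-q-1}t|S|\ge\frac{|\Gamma_\rho|}{6\cdot2^qR}=\frac q{6n}\Big(\frac{n^2}{54D}\Big)^q|\Gamma_\rho|.$$
This contradiction proves Theorem \ref{lower}. \qed

\subsection{Theorem \ref{small} is sharp}

\begin{prop}\label{sharp} For $n\ge C$ and $E\ge14n$, there is a polynomial map $\phi$ on $\RR^n$ of degree at most $E$ such that every tuple whose cells contain no $\phi$-far pair has degree at least $cEn\log n$.
\end{prop}

\begin{proof} Put $E_0=\lfloor E/14\rfloor$, $N=\binom{E_0+n}{n}$ and $b=\lceil N^{1/n}\rceil\le7E_0/n$. A polynomial of degree at most $2nb\le E$ can have arbitrary Taylor polynomials of order $n$ at the points of $\{1,\dots,b\}^n$. To see this, let $h(t)=\prod_{j=1}^b(t-j)$. Expand any interpolant in the basis $x^\alpha\prod_ih(x_i)^{m_i}$ with all $\alpha_i<b$, and drop the terms with $\sum m_i>n$.

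Surjectivity is a Zariski open condition, so the same interpolation is possible at generic points $p_1,\dots,p_N$. A non-zero polynomial of degree $j$ vanishes at no more than $\min(N,\binom{j+n}{n}-1)\le Nj/E_0$ of these points; the inequality follows from convexity in $j$.

Let $\theta(y)=(1,y)^{\otimes n}$. The unit ball contains a $(C/\sqrt n)$-separated set $Y$ of at least $(c\sqrt n)^n$ points, and for large $C$ these points are mutually $\theta$-far. Choose $\phi_\rho$ of degree at most $E$, with coefficients bounded as $\rho\to0$, whose Taylor polynomial at each $p_i$ is $(\rho,x-p_i)^{\otimes n}$. Then $\rho^{-n}\phi_\rho(p_i+\rho y)\to\theta(y)$. So for small $\rho$ the points of $p_i+\rho Y$ are mutually $\phi_\rho$-far, and they remain so when moved slightly off any given hypersurface.

Suppose that each $\phi_\rho$ has a suitable tuple of degree at most $D$. Then at least $\log_2|Y|$ members of the limit tuple vanish at each $p_i$. Summing over $i$ gives $N\log_2|Y|\le ND/E_0$. Hence $D\ge cEn\log n$.
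\end{proof}

\subsection{Hyperplanes and connected components}

Our last example adapts Pleijel's use of the Faber--Krahn inequality for nodal domains \cite{P}.

\begin{prop}\label{hyper} For $n\ge2$ and $D\ge n^{3/2}$, there is a non-empty finite set $\Gamma$ of hyperplanes in $\RR^n$ such that, for every non-zero $P$ of degree at most $D$, some component of $\RR^n\setminus Z(P)$ meets at least $cn^{3/2}|\Gamma|/D$ of them.
\end{prop}

\begin{proof} Put $u=Pe^{-|x|^2/2}$ and $R^2=2D+n$. Expanding in Hermite functions gives
$$\int|\nabla u|^2+|x|^2u^2\le R^2\int u^2.$$
So the same inequality holds on some component $O$ of $\RR^n\setminus Z(P)$. Let $0\le\zeta\le1$ equal $1$ for $|x|\le2R$ and $0$ for $|x|\ge3R$, with $|\nabla\zeta|\le1/R$. Then $\int_O(\zeta u)^2\ge\frac34\int_Ou^2$ and $\int_O|\nabla(\zeta u)|^2\le4R^2\int_Ou^2$. Hence some component $O'$ of $O\cap\{|x|<3R\}$ has first Dirichlet eigenvalue at most $6R^2$.

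For a ball of radius $r$, this eigenvalue is at least $n^2/4r^2$. Among domains of given volume, balls minimize both the first eigenvalue (Faber--Krahn) and the mean width (Urysohn). So if $W(\theta)$ is the width of $O'$ in a uniformly random direction $\theta$, then $\EE W\ge2r$ with $r=n/5R$. Since $W$ is a norm, the Kahane--Khintchine inequality gives $\EE W^2\le C(\EE W)^2$. By the Paley--Zygmund inequality, $W\ge r$ with probability at least an absolute constant $c_1$.

Fix $x_0\in O'$ and put $h=C_1R/\sqrt n$. If the absolute constant $C_1$ is large, then $h\ge r$, and by Chebyshev's inequality $|\ip\theta{x_0}|>h$ with probability at most $c_1/2$. Choose $a$ uniformly from $[-2h,2h]$. Since $O'$ is connected, the hyperplane $\ip\theta x=a$ meets it with probability at least $c_1r/8h\ge cn^{3/2}/D$.

The distribution of this hyperplane does not depend on $P$. The sets of parameters $(\theta,a)$ for which it meets a given component are semialgebraic, of complexity bounded in terms of $n$ and $D$. So they form a class of finite VC dimension. By the Vapnik--Chervonenkis theorem, a large finite sample $\Gamma$ approximates all their probabilities at once.
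\end{proof}

\end{document}
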